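\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\overline{M}_{0,n}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Twisted forms of $\overline{M}_{0,n}$]{On the stable rationality problem for twisted forms of $\overline{M}_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic $0$ and $E$ be an \'etale $K$-algebra of degree $n \geqslant 5$, with Galois group $S \subset \Sigma_n$. Twisting the moduli space $\M$ by $E$ gives a $K$-variety $X_E$. It is known that $X_E$ is rational for odd $n$ and need not be retract rational for even $n$. We determine when $X_E$ is stably rational under the assumption that some orbit of $S$ has order not divisible by $4$. This covers all forms of $\M$ for $n \not\equiv 0 \pmod 4$. We show that stable and retract rationality are then equivalent, and that both are decided by the point stabilizers in a Sylow $2$-subgroup of $S$. The same criterion decides whether the action of $S$ on $\M$ is stably linearizable.
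\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $0$ and $E$ be an \'etale $K$-algebra of degree $n \geqslant 5$. The absolute Galois group of $K$ acts on the $n$-element set
\[ \Omega = \Hom_{K\text{-alg}}(E, \overline{K}) \]
through a subgroup $S$ of the symmetric group $\Sigma_n$. The symmetric group also acts on the moduli space $\M$ of stable $n$-pointed rational curves, by relabeling the points. We write $X_E$ for the resulting twisted form of $\M$ over $K$.

For $n = 5$ the variety $X_E$ is a del Pezzo surface of degree $5$, and is rational by a classical theorem of Enriques, Manin and Swinnerton-Dyer. M.~Florence and Z.~Reichstein~\cite{fr} showed that $X_E$ is rational for every odd $n$. They also showed that for every even $n \geqslant 6$ some forms, over suitable fields, are not retract rational. This leaves the following question.

\begin{question} \label{q.main}
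For which $E$ is $X_E$ stably rational, or retract rational?
\end{question}

The case $n = 6$ concerns the Segre cubic, for which stable linearizability was settled by I.~Cheltsov, Yu.~Tschinkel and Zh.~Zhang~\cite{ctz}. For larger even $n$ the question was studied by B.~Hassett, Yu.~Tschinkel and Zh.~Zhang~\cite{htz}. They gave several rationality constructions, found Klein four-subgroups with non-trivial $H^1$ on the Picard lattice, and examined small values of $n$ by computer. Our main theorem answers Question~\ref{q.main} for every $n$ not divisible by $4$.

\begin{theorem} \label{thm.main}
Assume that $S$ has an orbit in $\Omega$ of order not divisible by $4$. Let $P$ be a Sylow $2$-subgroup of $S$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X_E$ is stably rational over $K$.
\item[(b)] $X_E$ is retract rational over $K$.
\item[(c)] Either $P$ fixes a point of $\Omega$, or $P$ has two orbits $O_1$, $O_2$ of order $2$ (possibly equal) such that every point stabilizer in $P$ acts trivially on $O_1$ or on $O_2$.
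\end{enumerate}
\end{theorem}

In particular, these forms are stably rational as soon as they become retract rational over an extension of odd degree. Theorem~\ref{thm.main} also has an equivariant version. Recall that an $S$-variety $M$ is \emph{stably linearizable} if $M \times \mathbb{A}^r$, with trivial action on $\mathbb{A}^r$, is equivariantly birational to a linear representation for some $r$.

\begin{corollary} \label{cor.main}
Let $k$ be a field of characteristic $0$ and $n \geqslant 5$. Suppose $S \subset \Sigma_n$ has an orbit of order not divisible by $4$. The action of $S$ on $\M$ is stably linearizable over $k$ if and only if {\rm (c)} holds.
\end{corollary}

\begin{example}
If $E$ is a product of quadratic fields, then $X_E$ is stably rational exactly when the factors fall into at most two isomorphism classes.
\end{example}

\begin{example}
Condition (c) can hold when $S$ has neither an odd orbit nor a subgroup of index $2$. Let $S = \operatorname{GL}_3(\mathbb{F}_2)$. Its two conjugacy classes of subgroups isomorphic to $A_4$ give two transitive $S$-sets $\Omega_1$, $\Omega_2$ of order $14$. Here $P$ is dihedral of order $8$, and its two Klein four-subgroups are the maximal subgroups of $P$ with a fixed point in $\Omega_1 \sqcup \Omega_2$. Thus $X_E$ is stably rational for $\Omega = \Omega_1 \sqcup \Omega_2$. For $\Omega = \Omega_1$ every involution has a fixed point, but only one subgroup of index $2$ in $P$ does, so $X_E$ is not retract rational.
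\end{example}

We do not answer Question~\ref{q.main} when all orbits have order divisible by $4$. Nor do we decide which of the stably rational forms are rational.

In Section~\ref{sect.torus} we replace $X_E$ by a torus, and in Section~\ref{sect.lattices} we attach an invariant to its character lattice. Congruences in the Burnside ring, applied to this invariant, give both the necessity (Section~\ref{sect.necessity}) and the sufficiency (Section~\ref{sect.sufficiency}) of (c).

\section{Reduction to a problem about lattices}
\label{sect.torus}

Let $H$ be a finite group. An $H$-lattice $I$ is \emph{stably permutation} if $I \oplus \Pi \simeq \Pi'$ for some permutation lattices $\Pi$, $\Pi'$, and \emph{invertible} if it is a direct summand of a permutation lattice. It is \emph{coflasque} if $H^1(J, I) = 0$ for all $J \subset H$. If $I$ is coflasque and $U$ is invertible, then $\Ext^1_H(U, I) = 0$.

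We write $[N]^{fl}$ for the flasque class of a lattice $N$. It is unchanged when $N$ is embedded in a lattice with permutation quotient. A torus with character lattice $N$ is stably rational if and only if $[N]^{fl} = 0$, and is retract rational if and only if $[N]^{fl}$ is invertible. For these facts see~\cite{cts}, \cite{saltman} and \cite[Chapters 2 and 9]{lorenz}.

For a non-empty finite $H$-set $\Omega$, let $\varepsilon \colon \Z[\Omega] \to \Z/2$ be the sum of the coordinates modulo $2$, and set $D_\Omega = \Ker(\varepsilon)$. Like every lattice, $D_\Omega$ has a \emph{coflasque resolution}
\begin{equation} \label{e.res}
0 \longrightarrow I \longrightarrow \Pi \longrightarrow D_\Omega \longrightarrow 0,
\end{equation}
with $\Pi$ permutation and $I$ coflasque. Fix one for the $S$-set $\Omega$ of the Introduction.

\begin{proposition} \label{prop.torus}
Assume that $S$ has an orbit of order not divisible by $4$.

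\smallskip
(a) If $X_E$ is retract rational, then $I$ is invertible.

\smallskip
(b) If $I$ is stably permutation, then $X_E$ is stably rational.
\end{proposition}

The proof uses the link between $X_E$ and Brauer classes split by $E$, which goes back to~\cite{fr}. The control of such classes by the fixed points of a Sylow $2$-subgroup appears in~\cite{reichstein}.

\begin{proof}
Let $R = R_{E/K}(\Gm)$. By the Gelfand--MacPherson correspondence, $X_E$ is birational to $\Gr(2, E)/R$. The torus $G = R/\mu_2$ has character lattice $D_\Omega$. It acts linearly on $W = \bigwedge^2 E$, with distinct weights $i + j$, where $\{i, j\}$ ranges over the set $\Omega^{(2)}$ of two-element subsets of $\Omega$. These weights generate $D_\Omega$, so we have an exact sequence
\begin{equation} \label{e.pairs}
0 \longrightarrow N \longrightarrow \Z[\Omega^{(2)}] \longrightarrow D_\Omega \longrightarrow 0.
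\end{equation}
Let $W_0 \subset W$ be the open set where no Pl\"ucker coordinate vanishes. It is a trivial torsor under the torus with character lattice $\Z[\Omega^{(2)}]$. Hence $G$ acts freely on $W_0$, and $W_0/G$ is isomorphic to the torus $T$ with character lattice $N$.

We claim that $X_E$ and $T$ are stably birational. Let $Y \subset W$ be the variety of non-zero decomposable vectors and $Y_0 = Y \cap W_0$. Then $Y$ is a $\Gm$-torsor over $\Gr(2, E)$, and $Y_0/G$ is birational to $X_E$. Consider the projections
\[ Y_0/G \longleftarrow (Y_0 \times W_0)/G \longrightarrow T. \]
The generic fiber on the left is open in a twist of the vector space $W$, so it is rational by Hilbert's Theorem 90.

The generic fiber on the right is open in the twist of $Y$ by a class $\tau \in H^1(F, G)$, where $F = K(T)$. This twist is a $\Gm$-torsor over a generalized Severi--Brauer variety $\SB_2(A)$. The class of $A$ is the image of $\tau$ under the first map in the exact sequence
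\[ H^1(F, G) \longrightarrow H^2(F, \mu_2) \longrightarrow H^2(F, R) = \Br(E \otimes_K F). \]
Thus the index of $A$ is a power of $2$ dividing the degree of every factor of $E$. By our assumption it divides $2$. So $\SB_2(A)$ has an $F$-point~\cite[Proposition 1.17]{kmrt}, and a projective homogeneous variety with a rational point is rational. This proves the claim.

Now form the fiber product of $\Pi$ and $\Z[\Omega^{(2)}]$ over $D_\Omega$. Since $I$ is coflasque, it is isomorphic to $I \oplus \Z[\Omega^{(2)}]$. It also contains $N$ with quotient $\Pi$. Therefore $[N]^{fl} = [I]^{fl}$, and (b) follows. If $X_E$ is retract rational, so is $T$, and $I$ embeds in a permutation lattice with invertible quotient. This embedding splits because $I$ is coflasque, which proves (a).
\end{proof}

\section{Generalities on the lattices $D_\Omega$}
\label{sect.lattices}

Let $a(H)$ be the Grothendieck group of $H$-lattices with respect to direct sums. Thus $[M_1] = [M_2]$ in $a(H)$ if and only if $M_1 \oplus U \simeq M_2 \oplus U$ for some lattice $U$. Given a resolution~\eqref{e.res}, set
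\[ e_H(\Omega) = [\Pi] - [I] - [\Z[\Omega]] \in a(H). \]
If $0 \to I' \to \Pi' \to D_\Omega \to 0$ is another coflasque resolution, the fiber product of $\Pi$ and $\Pi'$ is isomorphic both to $\Pi \oplus I'$ and to $\Pi' \oplus I$. So $e_H(\Omega)$ is well defined. It commutes with restriction to subgroups.

\begin{lemma} \label{lem.compare}
Suppose the same $2$-subgroups of $H$ have fixed points in the non-empty $H$-sets $\Omega$ and $\Omega'$. Then $e_H(\Omega) = e_H(\Omega')$.
\end{lemma}

\begin{proof}
Let $J$ be the stabilizer of $\omega' \in \Omega'$. A Sylow $2$-subgroup of $J$ fixes a point of $\Omega$, and the $J$-orbit of this point has odd order. Send $\omega'$ to the sum of the elements of this orbit. Doing so for one point of each $H$-orbit, we get an $H$-map $f \colon \Z[\Omega'] \to \Z[\Omega]$ with $\varepsilon f = \varepsilon$. Then $(x, y) \mapsto (x + f(y), y)$ is an isomorphism
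\[ D_{\Omega \sqcup \Omega'} \simeq D_\Omega \oplus \Z[\Omega']. \]
Hence $e_H(\Omega \sqcup \Omega') = e_H(\Omega)$. By symmetry this also equals $e_H(\Omega')$.
\end{proof}

An element of the Burnside ring of $H$ is a difference $[A] - [B]$ of finite $H$-sets. It is determined by its \emph{mark function} $J \mapsto |A^J| - |B^J|$. Counting orbits shows that every mark function $\phi$ satisfies
\begin{equation} \label{e.congruence}
\sum_{gJ \in J'/J} \phi(\langle g, J \rangle) \equiv 0 \pmod{[J' : J]}
\end{equation}
whenever $J$ is normal in $J' \subset H$. Conversely, by a theorem of Dress, a conjugation-invariant integer-valued function $\phi$ on subgroups is a mark function if~\eqref{e.congruence} holds whenever $J'/J$ has prime power order; see~\cite[Section IV.5]{td}.

Let $V = \{ \pm 1 \}^2$. Let $C_1$, $C_2$ be the kernels of the two projections and $C_3$ be the diagonal. The element
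\[ \Theta = [V/1] + 2[V/V] - [V/C_1] - [V/C_2] - [V/C_3] \]
has mark $2$ at $V$ and mark $0$ at every proper subgroup.

We now return to our $S$-set $\Omega$. Call a subgroup $H \subset S$ \emph{standard} if there is a homomorphism $\chi = (\chi_1, \chi_2) \colon H \to V$ with the following property: a $2$-subgroup of $H$ has a fixed point in $\Omega$ if and only if it lies in $\Ker \chi_1$ or in $\Ker \chi_2$. The characters may be equal or trivial. Subgroups and conjugates of standard subgroups are standard. Condition (c) of Theorem~\ref{thm.main} says precisely that $P$ is standard.

\begin{lemma} \label{lem.standard}
If $H$ is standard, then $e_H(\Omega)$ is the image of $\chi^* \Theta$ in $a(H)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.compare} we may replace $\Omega$ by the pull-back of the $V$-set
\[ \Omega_0 = V/C_1 \sqcup V/C_2 = \{ x_1, x_2 \} \sqcup \{ y_1, y_2 \}. \]
Let $u_{11}, u_{12}, u_{21}, u_{22}, w, w'$ be the natural basis of $\Z[V] \oplus \Z^2$. Define a $V$-map to $D_{\Omega_0}$ by
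\[ u_{ij} \mapsto x_i + y_j, \qquad w \mapsto x_1 + x_2 + y_1 + y_2, \qquad w' \mapsto x_1 + x_2. \]
Its image contains $x_1 \pm x_2$, $y_1 \pm y_2$ and $x_1 + y_1$, so it is surjective. Its kernel has basis $u_{11} + u_{22} - w$, $u_{12} + u_{21} - w$, and is isomorphic to $\Z[V/C_3]$. Pulling back along $\chi$ gives a coflasque resolution, from which the lemma can be read off.
\end{proof}

\section{Necessity of condition (c)}
\label{sect.necessity}

\begin{proposition} \label{prop.necessity}
Suppose $I$ is invertible. Then every $2$-subgroup of $S$ with an orbit of order at most $2$ is standard.
\end{proposition}

We first record a cohomological obstruction, of the kind used in~\cite{htz}.

\begin{lemma} \label{lem.cover}
Suppose $I$ is invertible. If every element of a $2$-subgroup $H \subset S$ has a fixed point in $\Omega$, then so does $H$.
\end{lemma}

\begin{proof}
For $J \subset H$, the group $H^1(J, D_\Omega)$ is the cokernel of $\varepsilon \colon \Z[\Omega]^J \to \Z/2$. It vanishes exactly when $J$ has a fixed point. So if $H$ has none, there is a non-zero class in $H^1(H, D_\Omega)$ which dies on every cyclic subgroup. As $H^1(H, \Pi) = 0$, its image in $H^2(H, I)$ has the same properties.

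On the other hand, classes in $H^2(H, \Z[H/J]) = \Hom(J, \Q/\Z)$ are detected on cyclic subgroups. The same is then true for every invertible lattice, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.necessity}]
Let $Q$ be a counterexample of minimal order. Then $Q$ has no fixed point, some subgroup $Q_0$ of index $2$ has one, and all proper subgroups of $Q$ are standard.

For a $2$-group $H$, the lattices $\Z_2[H/J]$ over the $2$-adic integers are indecomposable, and are pairwise non-isomorphic for non-conjugate $J$. By the Krull--Schmidt theorem, $I \otimes \Z_2$ is a permutation lattice for $Q$, and $e_Q(\Omega) \otimes \Z_2$ comes from a unique element of the Burnside ring of $Q$. Let $\phi$ be its mark function. Uniqueness and Lemma~\ref{lem.standard} show that for a standard subgroup $J \subset Q$:

\smallskip
\begin{itemize}
\item[$(*)$] $\phi(J) = 2$ if $J$ has no fixed point but two distinct subgroups of index $2$ in $J$ do; otherwise $\phi(J) = 0$.
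\end{itemize}

\smallskip
\noindent
Moreover, $\phi(Q)$ is even, by~\eqref{e.congruence} for $Q_0 \subset Q$.

\smallskip
{\em Step 1: If $H \subset Q$ is maximal among the subgroups with a fixed point, then $[Q : H] = 2$.}

Assume not. Then $H \not\subset Q_0$. Let $J$ be any subgroup of index $2$ in $Q$ containing $H$. It is standard and has no fixed point. So it has at most two subgroups which are maximal with a fixed point, and they have index $2$. These must be $H$ and $J \cap Q_0$. In particular, $\phi(J) = 2$.

Since $Q$ normalizes $J$ and $J \cap Q_0$, it normalizes $H$, and $Q/H$ has order $4$. The left side of~\eqref{e.congruence} for $H \subset Q$ equals $6$ if $Q/H$ is not cyclic, and $2 + 2\phi(Q)$ if it is. Neither number is divisible by $4$, a contradiction.

\smallskip
{\em Step 2.} Let $\mathcal{B}$ be the set of characters $Q \to \{ \pm 1 \}$ whose kernel has a fixed point. Then $1 \notin \mathcal{B}$. By Step 1 and the fact that $Q$ is not standard, $|\mathcal{B}| \geqslant 3$.

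For any $x, y, z \in \mathcal{B}$, the group $\Ker(xyz)$ lies in the union of the kernels of $x$, $y$ and $z$. By Lemma~\ref{lem.cover}, $xyz \in \mathcal{B}$. It follows that $xy \notin \mathcal{B}$, since otherwise $1 \in \mathcal{B}$.

Now fix distinct $x, y, z \in \mathcal{B}$. The groups
\[ J_1 = \Ker(xy), \qquad J_2 = \Ker(xz), \qquad J_3 = \Ker(yz) \]
are standard and have no fixed points. So the elements of $\mathcal{B}$ restrict to at most two characters of $J_1$. This forces $|\mathcal{B}| \leqslant 4$, and hence $\mathcal{B} = \{ x, y, z, xyz \}$. These four characters have exactly two distinct restrictions to each $J_i$, and they all agree on $J = J_1 \cap J_2$. By $(*)$, $\phi(J_i) = 2$ and $\phi(J) = 0$. Since $Q/J$ is a Klein four-group, \eqref{e.congruence} gives $6 \equiv 0 \pmod 4$, a contradiction.
\end{proof}

\section{Sufficiency of condition (c)}
\label{sect.sufficiency}

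\begin{proposition} \label{prop.sufficiency}
If $P$ is standard, then $I$ is a stably permutation $S$-lattice.
\end{proposition}

The difficulty is that $S$ itself need not be standard, and that being stably permutation cannot in general be tested on Sylow subgroups. We first use the Burnside ring to identify the genus of $I$ and then deal with a class group. This strategy follows Dress~\cite{dress} and Bessenrodt--Le Bruyn~\cite{blb}. We will need the following known results.

\smallskip
(I) (Conlon; see~\cite[\S\S 80--81]{cr}.) Let $\ell$ be a prime. Two $\Z_\ell S$-lattices are isomorphic if they are isomorphic on every subgroup which has a normal $\ell$-subgroup with cyclic quotient of order prime to $\ell$.

\smallskip
(II) (Roiter; see~\cite[\S 31]{cr}.) If two $S$-lattices satisfy $M_1 \otimes \Z_\ell \simeq M_2 \otimes \Z_\ell$ for all $\ell$, then $M_2 \oplus \Z S \simeq M_1 \oplus \mathfrak{a}$ for some locally free $\Z S$-lattice $\mathfrak{a}$ of rank one.

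\smallskip
(III) (See~\cite[\S 49]{cr}.) The \emph{kernel group} of $H$ is the kernel of the map from the locally free class group of $\Z H$ to that of a maximal order. A locally free lattice $\mathfrak{a}$ of rank $r$ has its class in the kernel group if and only if $[\mathfrak{a}] = r[\Z H]$ in $a(H)$. By Swan's induction theorem, a class lies in the kernel group if its restrictions to all hyperelementary subgroups do. Here a hyperelementary group is a semidirect product $C \rtimes L$, where $L$ is an $\ell$-group and $C$ is cyclic of order prime to $\ell$.

\smallskip
(IV) (Oliver~\cite{oliver}; see also~\cite[Section 2]{ek}.) If $\mathfrak{a}$ has rank one and its class lies in the kernel group of $S$, then $\mathfrak{a} \oplus \Pi' \simeq \Z S \oplus \Pi'$ for some permutation lattice $\Pi'$.

\smallskip
For the rest of this section we assume that $P$ is standard. Then so is every $2$-subgroup of $S$.

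\begin{lemma} \label{lem.extend}
If $H \subset S$ has a normal Sylow $2$-subgroup or a normal $2$-complement, then $H$ is standard. In particular, the subgroups occurring in {\rm (I)} and all hyperelementary subgroups are standard.
\end{lemma}

\begin{proof}
Let $Q$ be a Sylow $2$-subgroup of $H$. If $Q$ has a fixed point, take $\chi$ to be trivial. Otherwise let $\chi_1$, $\chi_2$ be characters showing that $Q$ is standard. Every $2$-subgroup of $H$ is conjugate in $H$ to a subgroup of $Q$, so it is enough to extend $\chi_1$ and $\chi_2$ to $H$.

This is clearly possible if $H$ has a normal $2$-complement. If $Q$ is normal, write $H = Q \rtimes C$ with $|C|$ odd. The kernels of $\chi_1$ and $\chi_2$ are the subgroups of $Q$ which are maximal with a fixed point, so $C$ permutes them. Having odd order, $C$ preserves each of them. Thus each $\chi_i$ extends to $H$, trivially on $C$.
\end{proof}

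For $J \subset S$ with Sylow $2$-subgroup $Q$, set $\theta(J) = 2$ if $Q$ has no fixed point but two distinct subgroups of index $2$ in $Q$ do. Otherwise set $\theta(J) = 0$. If $J$ lies in a standard subgroup $H$, then $\theta(J) = 2$ if and only if $\chi(Q) = V$, that is, $\chi(J) = V$. So on the subgroups of $H$, the function $\theta$ is the mark function of $\chi^* \Theta$.

\begin{lemma} \label{lem.marks}
There are finite $S$-sets $A$ and $B$ with $\theta(J) = |A^J| - |B^J|$ for all $J \subset S$.
\end{lemma}

\begin{proof}
The function $\theta$ is conjugation-invariant, so we need to check~\eqref{e.congruence} when $J'/J$ is an $\ell$-group. If $\ell$ is odd, all groups between $J$ and $J'$ share a Sylow $2$-subgroup with $J$, and the sum is $[J' : J] \, \theta(J)$.

If $\ell = 2$, let $Q'$ be a Sylow $2$-subgroup of $J'$ and $Q = Q' \cap J$. Then $Q'/Q \simeq J'/J$, and $\langle g, Q \rangle$ is a Sylow $2$-subgroup of $\langle g, J \rangle$ for every $g \in Q'$. Thus the congruence for $J \subset J'$ coincides with the one for $Q \subset Q'$. The latter holds because $Q'$ is standard.
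\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.sufficiency}]
With $A$ and $B$ as in Lemma~\ref{lem.marks}, set
\[ M_1 = \Pi \oplus \Z[B], \qquad M_2 = I \oplus \Z[\Omega] \oplus \Z[A]. \]
On a standard subgroup $H$ we have $[A] - [B] = \chi^* \Theta$, because the marks agree. By Lemma~\ref{lem.standard},
\begin{equation} \label{e.local}
[M_1] = [M_2] \quad \text{in $a(H)$ for every standard $H \subset S$.}
\end{equation}
Krull--Schmidt cancellation, Lemma~\ref{lem.extend} and (I) now show that $M_1 \otimes \Z_\ell \simeq M_2 \otimes \Z_\ell$ as $S$-modules for every $\ell$. By (II),
\[ M_2 \oplus \Z S \simeq M_1 \oplus \mathfrak{a} \]
for some locally free $\mathfrak{a}$ of rank one.

By~\eqref{e.local} and Lemma~\ref{lem.extend}, $[\mathfrak{a}] = [\Z S]$ in $a(H)$ for every hyperelementary subgroup $H$. By (III), the class of $\mathfrak{a}$ lies in the kernel group of $S$. Taking $\Pi'$ as in (IV), we obtain
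\[ M_2 \oplus \Z S \oplus \Pi' \simeq M_1 \oplus \Z S \oplus \Pi'. \]
Every summand here other than $I$ is a permutation lattice.
\end{proof}

\section{Proofs of Theorem~\ref{thm.main} and Corollary~\ref{cor.main}}

A stably rational variety is retract rational, so (a) $\Longrightarrow$ (b).

\smallskip
(b) $\Longrightarrow$ (c): By Proposition~\ref{prop.torus}(a), $I$ is invertible. An $S$-orbit of order not divisible by $4$ contains a $P$-orbit of order at most $2$. So $P$ is standard by Proposition~\ref{prop.necessity}.

\smallskip
(c) $\Longrightarrow$ (a): Combine Propositions~\ref{prop.sufficiency} and~\ref{prop.torus}(b). Theorem~\ref{thm.main} is proved.

\smallskip
To deduce Corollary~\ref{cor.main}, choose a faithful representation $U$ of $S$ over $k$ and set $K = k(U)^S$. Let $E$ be the \'etale $K$-algebra corresponding to the $S$-set $\{ 1, \dots, n \}$. If $\M$ is stably linearizable, then its twist $X_E$ is stably rational by Hilbert's Theorem 90.

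Conversely, suppose $X_E$ is stably rational. Extending scalars to $k(U)$, we see that $\M \times U \times \mathbb{A}^r$ is $S$-birational to $U \times \mathbb{A}^{r + n - 3}$ for some $r$. Since $S$ acts faithfully on $\M$, the no-name lemma shows that $\M \times U$ is $S$-birational to $\M \times \mathbb{A}^{\dim U}$. Hence $\M$ is stably linearizable. The corollary now follows from Theorem~\ref{thm.main}. \qed

\end{document}
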